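\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bW}{\mathbf{W}^{(n)}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcc}{d_{\mathrm{cc}}}
\newcommand{\step}[2]{\medskip\underline{Step #1:} (#2)}

\begin{document}
\title{Sharp Donsker theorems in rough path topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a lifted random walk to converge to enhanced Brownian motion in H\"older topology, for every exponent, every step of nilpotency and, more generally, every modulus of continuity. A finite variance suffices in every variation topology below Taylor's. We also find the exact rate of convergence in Prokhorov distance for bounded steps and for steps with exponential or power tails.
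\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_1,\xi_2,\dots$ be independent copies of a random vector $\xi\in\R^d$ with mean zero and identity covariance. Let $X$ be the polygonal path with $X_0=0$ and $X_k=\xi_1+\dots+\xi_k$, and put
\[
W^{(n)}_t=n^{-1/2}X_{nt},\qquad t\in[0,1].
\]
By Donsker's theorem, $W^{(n)}$ converges weakly to a Brownian motion $B$ in uniform topology. Lamperti \cite{La} showed that a finite moment of order $2p$, $p>1$, gives convergence in $\alpha$-H\"older topology for $\alpha<(p-1)/2p$. Ra\v{c}kauskas and Suquet \cite{RS1} later found the exact condition for $\alpha$-H\"older convergence,
\begin{equation}\label{tail}
\Pb(|\xi|>t)=o\big(t^{-2/(1-2\alpha)}\big)\quad\text{as }t\to\infty .
\end{equation}

To pass to the limit in differential equations one also needs the iterated integrals of the path. Those of order at most $N$ form a path $\bW=S_N(W^{(n)})$ in the free nilpotent group $G^N(\R^d)\subset\bigoplus_{k\le N}(\R^d)^{\otimes k}$. Its expected limit is the Stratonovich lift $\bB$ of $B$. We write $\pi_k$ for the projection to level $k$, $\delta_r$ for dilation, $\|\cdot\|$ and $\dcc$ for the Carnot--Carath\'eodory norm and metric, and $\bx_{s,t}=\bx_s^{-1}\bx_t$. The book \cite{FV} is our reference for these notions.

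Call $\rho:(0,1]\to(0,\infty)$ a \emph{modulus} if $\rho(h)$ is nondecreasing and $\rho(h)/h$ is nonincreasing. For continuous paths started at the unit element, set
\[
d_\rho(\bx,\by)=\sup_{s<t}\frac{\dcc(\bx_{s,t},\by_{s,t})}{\rho(t-s)},\qquad
\omega(\bx,\delta)=\sup_{0<t-s\le\delta}\frac{\|\bx_{s,t}\|}{\rho(t-s)} .
\]
Let $C^{0,\rho}$ be the space of paths with $\omega(\bx,\delta)\to0$ as $\delta\to0$, equipped with $d_\rho$. For $\rho(h)=h^\alpha$ this is the closure $C^{0,\alpha\text{-H\"ol}}$ of the lifted smooth paths \cite[Ch.~8]{FV}. When also $N=[1/\alpha]$, it is the space of geometric $\alpha$-H\"older rough paths. Weak convergence in $C^{0,\rho}$, written $\implies$, is understood to include the assertion that the processes lie in this space almost surely.

Breuillard, Friz and Huesmann \cite{BFH} proved $\bW\implies\bB$ in $C^{0,\alpha\text{-H\"ol}}$ when $\E|\xi|^{2p}<\infty$ with $p\ge4$ and $\alpha<(p^*-1)/2p^*$, where $p^*=2[p/2]$. They left open the range $1<p<4$, and suspected that the loss against Lamperti's exponent was due to their method. Our first result shows that lifting costs nothing.

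\begin{theorem}\label{T1}
Let $N\ge1$ and $0<\alpha<1/2$. Then
\[
\bW\implies\bB\ \text{ in }C^{0,\alpha\text{-H\"ol}}\big([0,1],G^N(\R^d)\big)
\]
if and only if \eqref{tail} holds. In particular, if $\E|\xi|^{2p}<\infty$ for a real $p>1$, there is convergence for all $N$ and all $\alpha\le(p-1)/2p$, endpoint included.
\end{theorem}

At level two, martingale inequalities give moment bounds of the right order for real $p$; see \cite{CFKMZ,CD} for this approach. Combined with Kolmogorov's criterion, such bounds lead to the open range $\alpha<(p-1)/2p$ but not to \eqref{tail}. B\'enard and Breuillard \cite{BB} extend \cite{BFH} to biased walks on nilpotent groups, under a moment assumption that grows with the step of the group.

Our proof uses no moment above the second, and it applies to all moduli. Let $\lambda(h)=\sqrt{h\log(e/h)}$ be L\'evy's modulus, and define
\[
\rho_*(h)=\lambda(h)\inf_{0<u\le h}\frac{\rho(u)}{\lambda(u)},\qquad
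\theta(t)=\sqrt t\,\rho_*(1/t)\quad(t\ge1).
\]
Thus $\rho_*\le\rho$, with equality near $0$ if $\rho/\lambda$ is nonincreasing near $0$.

\begin{theorem}\label{T2}
Let $N\ge1$ and let $\rho$ be any modulus. Then $\bW\implies\bB$ in $C^{0,\rho}$ if and only if
\begin{gather}
\rho(h)/\lambda(h)\to\infty\quad\text{as }h\to0,\label{levy}\\
t\,\Pb\big(|\xi|>\eps\theta(t)\big)\to0\quad\text{as }t\to\infty,\text{ for every }\eps>0.\label{jump}
\end{gather}
\end{theorem}

For subgaussian $\xi$, \eqref{jump} follows from \eqref{levy}, so the walk converges in every space $C^{0,\rho}$ that carries $\bB$. For $N=1$, Theorem \ref{T2} was proved in \cite{RS2} for $\rho(h)=h^\alpha L(1/h)$ with $L$ slowly varying, under a further growth restriction if $\alpha=1/2$. We have not found the statement for arbitrary moduli in the literature, even for $N=d=1$.

Variation topologies need no tail condition. Chevyrev's results \cite{Ch} give convergence in $p$-variation, $p>2$, under a finite variance; see \cite{NR} for $N=1$. For continuous increasing $\phi$ with $\phi(0)=0$, put
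\[
v_\phi(\bx,\by)=\sup_{0=t_0<\dots<t_m=1}\sum_i\phi\big(\dcc(\bx_{t_i,t_{i+1}},\by_{t_i,t_{i+1}})\big),
\qquad v_\phi(\bx)=v_\phi(\bx,\mathbf 1),
\]
where $\mathbf 1$ is the constant path. The exact variation of $B$ and of $\bB$ is measured by $\psi(x)=x^2/\log\log(e^e+1/x)$; see \cite{Ta,FO}. The related growth of the square variation of real random walks is studied in \cite{LL}.

\begin{theorem}\label{T3}
For every $N$, and with no further assumption on $\xi$, the sequence $v_\psi(\bW)$ is tight. The processes can be coupled so that $v_\phi(\bW,\bB)\to0$ in probability whenever $\phi(x)=o(\psi(x))$ as $x\to0$. No coupling achieves this for $\phi=\psi$.
\end{theorem}

It remains to ask how fast the convergence in Theorem \ref{T1} is. We use the metric
\[
\varrho_\alpha(\bx,\by)=\max_{1\le k\le N}\ \sup_{s<t}\frac{|\pi_k(\bx_{s,t}-\by_{s,t})|}{(t-s)^{k\alpha}},
\]
which induces the topology of $C^{0,\alpha\text{-H\"ol}}$ and is the one in which the It\^o map is locally Lipschitz. Let $\Pi_n$ be the corresponding Prokhorov distance between $\bW$ and $\bB$. By Strassen's theorem, it is the infimum of the $\eps>0$ for which some coupling has $\Pb(\varrho_\alpha(\bW,\bB)>\eps)\le\eps$.

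\begin{theorem}\label{T4}
Let $N\ge1$ and $0<\alpha<1/2$.

(a) If $\xi$ is bounded, then $\Pi_n\asymp n^{\alpha-1/2}(\log n)^{1-\alpha}$.

(b) If $\E e^{c|\xi|}<\infty$ for some $c>0$, then $\Pi_n=O(n^{\alpha-1/2}\log n)$. This is the exact order if also $\Pb(|\xi|>t)\ge e^{-Ct}$ for some $C$ and all large $t$.

(c) If $\Pb(|\xi|>t)=O(t^{-q})$ with $q>2/(1-2\alpha)$, then
\[
\Pi_n=O(n^{-\kappa}),\qquad \kappa=\frac{q(1/2-\alpha)-1}{q+1}.
\]
This is the exact order if $\Pb(|\xi|>t)\asymp t^{-q}$.
\end{theorem}

Earlier rates in rough path metrics include those of Coutin and Decreusefond \cite{CD}, for a restricted class of smooth test functions, and those of Friz and Kifer \cite{FK}, who allow dependent steps and gain a small power of $n$. Davie \cite{Da} and Flint and Lyons \cite{FL} apply the dyadic method of Koml\'os, Major and Tusn\'ady \cite{KMT} to Brownian area increments. We start instead from any strong approximation of the first level, and show that a random rearrangement of time makes it approximate all levels.

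Here is an application to differential equations. Passing to high levels to improve a Wong--Zakai rate is an idea of Friz and Riedel \cite{FR}.

\begin{corollary}[Donsker--Wong--Zakai]\label{C1}
Let $V=(V_1,\dots,V_d)$ be $C^\infty$-bounded vector fields on $\R^e$. Let $Y^n$ and $Y$ solve $dY^n=V(Y^n)\,dW^{(n)}$ and $dY=V(Y)\circ dB$ from the same initial point.

(a) If $0<\alpha<1/2$ and \eqref{tail} holds, then $Y^n\implies Y$ in $\alpha$-H\"older topology.

(b) If $\Pb(|\xi|>t)=O(t^{-q})$ with $q>2$, then for each $\eps>0$ there are couplings such that
\[
n^{1/2-1/q-\eps}\sup_{t\le1}|Y^n_t-Y_t|\to0\quad\text{in probability.}
\]
\end{corollary}

The exponent $1/2-1/q$ cannot be raised, as one sees from the largest step when $Y^n=W^{(n)}$ and $\Pb(|\xi|>t)\asymp t^{-q}$.

\section{General moduli and random walks on groups}

Theorems \ref{T1} and \ref{T2} are special cases of a statement about Carnot groups. Let $G$ be such a group, with Lie algebra $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_N$, and let $E_1,\dots,E_d$ be an orthonormal basis of $\mathfrak g_1$. Let $\bxi,\bxi_1,\bxi_2,\dots$ be i.i.d.\ in $G$, and write $\log\bxi=z_1+\dots+z_N$ with $z_k\in\mathfrak g_k$. Assume that
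\[
\E\|\bxi\|^2<\infty,\qquad \E z_1=0,\qquad a:=\operatorname{Cov}(z_1)\ne0 .
\]
Put $\bX_k=\bxi_1\cdots\bxi_k$, interpolate by measurably chosen geodesics of constant speed, and let $\bW_t=\delta_{n^{-1/2}}\bX_{nt}$. In this setting $\bB$ denotes the left-invariant diffusion with generator $\frac12\sum_{i,j}a_{ij}E_iE_j+E_0$, where $E_0=\E z_2$.

\begin{theorem}\label{T5}
Let $\rho$ be a modulus. Suppose that \eqref{levy} holds and that
\begin{equation}\label{gjump}
t\,\Pb\big(\|\bxi\|>\eps\theta(t)\big)\to0\quad\text{as }t\to\infty,\text{ for every }\eps>0 .
\end{equation}
Then $\bW\implies\bB$ in $C^{0,\rho}([0,1],G)$. Conversely, this convergence implies \eqref{levy}. It also implies \eqref{gjump} if $\rho_*=\rho$ near $0$, or if $\|\bxi\|\le C|z_1|$ almost surely for some constant $C$.
\end{theorem}

To obtain Theorem \ref{T2}, take $G=G^N(\R^d)$ and $\bxi=e^\xi$. Then $\|\bxi\|=|\xi|=|z_1|$ and $E_0=0$, and by Chen's identity the interpolated walk is $S_N(W^{(n)})$. For $\rho(h)=h^\alpha$ with $\alpha<1/2$, condition \eqref{levy} holds and $\theta(t)=t^{1/2-\alpha}$ for large $t$. So \eqref{jump} becomes \eqref{tail}, which gives Theorem \ref{T1}.

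We record the properties of $\theta$ that will be used. Put $\ell(t)=\log(et)$ and $f(t)=\inf_{u\le1/t}\rho(u)/\lambda(u)$. The function $f$ is nondecreasing. Under \eqref{levy} it is positive and tends to infinity. Moreover
\begin{equation}\label{theta}
\theta(t)=f(t)\sqrt{\ell(t)},\qquad \theta(mt)\le\sqrt m\,\theta(t)\quad\text{for real }m,t\ge1 .
\end{equation}
The inequality says that $\rho_*$ is nondecreasing. This holds because $\rho$ and $\lambda$ are nondecreasing, so that
\[
\rho_*(h)=\inf_{0<u\le1}\rho(u)\max\{1,\lambda(h)/\lambda(u)\}
\]
is an infimum of nondecreasing functions of $h$.

\section{Proof of Theorem \ref{T5}}

We reduce the theorem to an estimate on $\omega(\bW,\delta)$, and prove that estimate by comparing the displacement of the walk with the sum of its few largest steps.

\step{1}{Uniform convergence and reduction} We use Feinsilver's theorem \cite{Fe}, in the form given in \cite[Thm 2.1]{Ch}. Let $\chi:G\to\mathfrak g$ be smooth, compactly supported and equal to $\log$ near the unit. Suppose that $n\Pb(\eta_n\notin O)\to0$ for each neighbourhood $O$ of the unit, that $n\E\chi(\eta_n)\to E_0$, and that $n\E\chi(\eta_n)^{\otimes2}\to a$. Then the step process of partial products of $n$ independent copies of $\eta_n$ converges to $\bB$ in Skorokhod topology.

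Take $\eta_n=\delta_{n^{-1/2}}\bxi$. The first condition holds because $n\Pb(\|\bxi\|>\eps\sqrt n)\to0$. For the same reason we may replace $\chi(\eta_n)$ by $1_{\{\|\bxi\|\le\sqrt n\}}\sum_kn^{-k/2}z_k$. Since $|z_k|\le C\|\bxi\|^k$ and $\E z_1=0$, the other two conditions follow from
\[
\sqrt n\,\E\big[\|\bxi\|;\|\bxi\|>\sqrt n\big]\to0,\qquad
n^{1-k/2}\,\E\big[\|\bxi\|^k;\|\bxi\|\le\sqrt n\big]\to0\quad(k\ge3),
\]
which hold by dominated convergence. Interpolation changes the path by at most $n^{-1/2}\max_{i\le n}\|\bxi_i\|$, which tends to $0$ in probability. Hence $\bW\implies\bB$ in uniform topology.

The space $C^{0,\rho}$ is separable, since $\bx\mapsto(\delta_{1/\rho(t-s)}\bx_{s,t})_{s\le t}$ embeds it isometrically in the continuous $G$-valued functions on a triangle. Its closed balls are relatively closed in uniform topology, so the two topologies give it the same Borel sets. Under \eqref{levy} it contains all Lipschitz paths, and in particular $\bW$. We claim that, if $\bW\in C^{0,\rho}$, convergence in $C^{0,\rho}$ is equivalent to
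\begin{equation}\label{crit}
\lim_{\delta\to0}\limsup_{n\to\infty}\Pb\big(\omega(\bW,\delta)\ge\eps\big)=0\quad\text{for every }\eps>0 .
\end{equation}
Necessity follows from the portmanteau theorem, because $\omega(\cdot,\delta)$ is continuous on $C^{0,\rho}$. Conversely, assume \eqref{crit}. As $\omega(\cdot,\delta)$ is lower semicontinuous in uniform topology, $\bB\in C^{0,\rho}$ almost surely. Choose a Skorokhod representation in which $\bW\to\bB$ uniformly, almost surely. Then
\[
d_\rho(\bW,\bB)\le\omega(\bW,\delta)+\omega(\bB,\delta)+\rho(\delta)^{-1}\sup_{s<t}\dcc(\bW_{s,t},\bB_{s,t}),
\]
and the last term tends to $0$ for fixed $\delta$. So $d_\rho(\bW,\bB)\to0$ in probability.

\step{2}{A maximal inequality} Let $M_m=\max_{k\le m}\|\bX_k\|$, the maximum being over integers. By Step 1 the sequence $M_m/\sqrt m$ is tight, so we can fix $A\ge1$ with
\[
\Pb(M_m>A\sqrt m)\le e^{-4}\quad\text{for all }m\ge1 .
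\]
Let $T_{m,J}$ be the sum of the $\min(m,J)$ largest among $\|\bxi_1\|,\dots,\|\bxi_m\|$. The next lemma is in the spirit of Hoffmann-J{\o}rgensen's inequality \cite{HJ}. Counting oscillations by stopping times is also the method of \cite{Ma,Ch}.

\begin{lemma}\label{L1}
For all integers $m,K\ge1$,
\[
\Pb\big(M_m>3A\sqrt{mK}+T_{m,2K}\big)\le e^{-2K}.
\]
\end{lemma}

\begin{proof}
If $m\le2K$, then $M_m\le T_{m,2K}$. Otherwise put $b=\lceil m/K\rceil\le2m/K$ and $r=A\sqrt b$. Let $\tau_0=0$, and let $\tau_{j+1}$ be the first integer $k>\tau_j$ with $\|\bX_{\tau_j,k}\|>r$ or $k=\tau_j+b$. The gaps $\tau_{j+1}-\tau_j$ are i.i.d., and each is less than $b$ with probability at most $e^{-4}$. If $\tau_{2K}<m$, then at least $K$ of the first $2K$ gaps are less than $b$. This has probability at most $4^Ke^{-4K}\le e^{-2K}$.

Suppose that $\tau_{2K}\ge m$, and let $k\le m$. The times $\tau_j$ cut $[0,k]$ into at most $2K$ blocks. The increment over each block has norm at most $r$ plus the norm of the last step of the block. Therefore $\|\bX_k\|\le2Kr+T_{m,2K}$, and $2Kr\le3A\sqrt{mK}$.
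\end{proof}

\step{3}{The largest steps} In this step and the next we assume \eqref{levy} and \eqref{gjump}, and fix $\eps>0$. We show that there is $t_1$ such that, for all $t\ge t_1$ and $m\ge1$,
\begin{equation}\label{window}
\Pb\Big(M_m>6\eps\sqrt m\,\theta(t)+2\max_{i\le m}\|\bxi_i\|\Big)\le t^{-2}.
\end{equation}
Let $K=\lceil\ell(t)\rceil\le2\ell(t)$, $J=\min(m,2K)$ and $\mu=m/J\ge1$. To estimate $T_{m,2K}$ we may write $\|\bxi_i\|=Q(U_i)$, where the $U_i$ are independent and uniform on $(0,1)$ and $Q(u)=\inf\{x\ge0:\Pb(\|\bxi\|>x)\le u\}$. By \eqref{gjump} there is a constant $D$ such that $Q(u)\le D+\eps\theta(1/u)$ for all $u$.

Put $R_i=\max\{1,1/(\mu U_i)\}$. Then $\Pb(R_i>v)=1/(\mu v)$ for $v\ge1$, and so $\E R_i^{1/2}=1+1/\mu$. The probability that three or more of $R_1,\dots,R_m$ exceed $t$ is at most $(m/\mu t)^3\le(2K/t)^3$. Also
\[
\Pb\Big(\sum_{i\le m}\log R_i>8K\Big)\le e^{-4K}(1+1/\mu)^m\le e^{J-4K}\le e^{-2K}.
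\]
Exclude these two events. If $R_i\le t$, then \eqref{theta} gives
\[
\theta(1/U_i)\le\sqrt\mu\,\theta(R_i)\le\sqrt\mu\,f(t)\sqrt{1+\log R_i}.
\]
Sum over any $J$ indices, using the Cauchy--Schwarz inequality for those with $R_i\le t$. We obtain
\begin{align*}
T_{m,2K}&\le2\max_{i\le m}\|\bxi_i\|+JD+\eps f(t)\sqrt{\mu J}\sqrt{J+8K}\\
&\le2\max_{i\le m}\|\bxi_i\|+2D\sqrt{m\ell(t)}+5\eps\sqrt m\,\theta(t).
\end{align*}
Now apply Lemma \ref{L1}, noting that $3A\sqrt{mK}\le5A\sqrt{m\ell(t)}$. For large $t$ we have $2D+5A\le\eps f(t)$ and $2e^{-2K}+(2K/t)^3\le t^{-2}$. This proves \eqref{window}.

\step{4}{Tightness} Fix $j_0$ with $2^{j_0}\ge t_1$. For each $j\ge j_0$ with $2^j\le n$, put $m_j=\lceil n2^{-j}\rceil\le2n2^{-j}$ and consider the windows
\[
[im_j,(i+2)m_j]\subset[0,4n],\qquad0\le i<2^j .
\]
Apply \eqref{window}, with $m=2m_j$ and $t=2^j$, to the walk restarted at the left end of each window. The total probability of failure is at most $2^{1-j_0}$. By \eqref{gjump}, with probability tending to one we also have
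\[
\max_{i\le4n}\|\bxi_i\|\le\eps\theta(n)=\eps\sqrt n\,\rho_*(1/n).
\]
Assume that all these bounds hold, and let $2^{-j-1}<t-s\le2^{-j}$ with $j\ge j_0$. If $2^j\le n$, then $[ns,nt]$ lies in one of the windows of order $j$. Allowing one more step at each end for interpolation, we get
\[
\|\bW_{s,t}\|\le\frac2{\sqrt n}\Big(6\eps\sqrt{2m_j}\,\theta(2^j)+3\eps\theta(n)\Big)\le30\eps\rho_*(2^{-j})\le60\eps\rho(t-s).
\]
If $2^j>n$, then $t-s<1/n$ and
\[
\|\bW_{s,t}\|\le\eps n(t-s)\rho(1/n)\le\eps\rho(t-s).
\]
Hence $\limsup_n\Pb(\omega(\bW,2^{-j_0})>60\eps)\le2^{1-j_0}$. This gives \eqref{crit}, and with it the first assertion of the theorem.

\step{5}{Necessity} Assume convergence in $C^{0,\rho}$, so that \eqref{crit} holds. The projection of $\bB$ to $\mathfrak g_1$ is a nonzero Brownian motion. For some $c>0$, with probability tending to one as $h\to0$, one of its $[1/h]$ successive increments of duration $h$ exceeds $c\lambda(h)$ in norm. Then $c\lambda(h)/\rho(h)\le\omega(\bB,h)$. Since $\omega(\bB,h)\to0$, we get \eqref{levy}.

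If $\rho_*=\rho$ near $0$, then for large $n$ we have $\max_{i\le n}\|\bxi_i\|/\theta(n)\le\omega(\bW,1/n)$, which tends to $0$ in probability. Thus $n\Pb(\|\bxi\|>\eps\theta(n))\to0$. As $\theta$ is nondecreasing, \eqref{gjump} follows.

Suppose finally that $\|\bxi\|\le C|z_1|$ and that \eqref{gjump} fails. Then there are $v\in\{\pm E_1,\dots,\pm E_d\}$, constants $\eps>0$ and $c\in(0,1]$, and arbitrarily large $t$, with $\Pb(\langle z_1,v\rangle>\eps\theta(t))\ge c/t$. Put $s=t/c$ and $\eta=\eps\sqrt c$. By \eqref{theta},
\[
\Pb\big(\langle z_1,v\rangle>\eta\theta(s)\big)\ge1/s .
\]
Choose $u\ge s$ with $\rho(1/u)\le2f(s)\lambda(1/u)$, and let $k=[\log u/\log s]\ge1$. Then $s^k\le u$ and $\ell(u)\le2k\ell(s)$.

Take $n=k\lceil u\rceil$ and divide the steps into $\lceil u\rceil$ blocks of length $k$. With probability at least $1-1/e$, there is a block in which every step satisfies $\langle z_1,v\rangle>\eta\theta(s)$. The increment of $\bW$ over this block has duration $1/\lceil u\rceil$ and norm at least $\eta\theta(s)\sqrt{k/2u}$. On the other hand,
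\[
\rho(1/\lceil u\rceil)\le2f(s)\sqrt{\ell(u)/u}\le2\theta(s)\sqrt{2k/u}.
\]
So $\Pb(\omega(\bW,1/s)\ge\eta/4)\ge1-1/e$. Since $n\ge s$ and $s$ is arbitrarily large, this contradicts \eqref{crit}. \qed

\section{Extension to exact variation}

We prove Theorem \ref{T3}. The argument applies to all the walks of Section 2. We use that $\psi$ is increasing, that $\psi(x)\le x^2$, and that $\psi(x+y)\le C(\psi(x)+\psi(y))$.

Consider a partition of $[0,n]$, and call the intervals $[i-1,i]$ \emph{cells}. Each interval of the partition splits into at most two subintervals of cells and one interval with integer endpoints. The subintervals of cells contribute at most $Cn^{-1}\sum_{i\le n}\|\bxi_i\|^2$ to $v_\psi(\bW)$, and this has bounded expectation. So it is enough to bound $\sum_I\psi(y_I)$, where $y_I=\|\bX_I\|/\sqrt n$, uniformly over families of non-overlapping intervals $I$ with integer endpoints. Here $\bX_I$ is the increment over $I$.

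The contribution of the intervals with $y_I>1$ is tight. Indeed, $\bW$ is tight in uniform topology, and on a compact set of paths both the number and the size of such increments are bounded.

Say that $I$ has class $j\ge1$ if $2^{-j}<y_I\le2^{1-j}$. For a large constant $\Lambda$, put
\[
r_j=2^{-j}\sqrt n,\qquad K_j=\lceil\log(j+1)\rceil,\qquad\mu_j=\frac{r_j^2}{\Lambda K_j}.
\]
An interval of class $j$ has $\psi(y_I)\le C4^{-j}/K_j=C\Lambda\mu_j/n$. Call it \emph{long} if $|I|\ge\mu_j$, and \emph{short} otherwise. The long intervals of all classes together contribute at most $C\Lambda$.

Short intervals of class $j$ exist only if $\mu_j>1$. In that case let $m_j=\lceil\mu_j\rceil\le2\mu_j$. Each of them lies in one of at most $2n/\mu_j$ windows $[im_j,(i+2)m_j]$. Let $\nu_j$ be the largest number of non-overlapping intervals in $[0,2m_j]$, with integer endpoints, for which $\|\bX_I\|>r_j$. Put $p_j=\Pb(M_{2m_j}>r_j/2)$. The strong Markov property, applied at the first time such an interval is completed, gives $\Pb(\nu_j\ge l)\le p_j^{\,l}$. Hence $\E\nu_j\le2p_j$ if $p_j\le1/2$. If this holds for all these $j$, the maximal contribution of the short intervals has expectation at most $C\Lambda\sum_jp_j$.

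It remains to estimate $p_j$. Take $\Lambda\ge(48A)^2$, so that $3A\sqrt{2m_jK_j}\le r_j/8$. With $b_j=r_j/(16K_j)$ we have
\[
T_{2m_j,2K_j}\le\frac{r_j}8+\sum_{i\le2m_j}\|\bxi_i\|1_{\{\|\bxi_i\|>b_j\}}.
\]
Lemma \ref{L1} and Markov's inequality give
\[
p_j\le e^{-2K_j}+\frac{256}\Lambda\,b_j\,\E\big[\|\bxi\|;\|\bxi\|>b_j\big].
\]
Since $b_{j+1}\le b_j/2$, we have $\sum_jb_j1_{\{b_j<x\}}\le2x$. The second terms therefore sum to at most $512\,\E\|\bxi\|^2/\Lambda$, which is at most $1/4$ for large $\Lambda$. Also $e^{-2K_j}\le(j+1)^{-2}$. So $p_j\le1/2$ and $\sum_jp_j\le1$, and $v_\psi(\bW)$ is tight.

By lower semicontinuity, $v_\psi(\bB)<\infty$ almost surely. In a Skorokhod representation, $\eta_n=\sup_{s<t}\dcc(\bW_{s,t},\bB_{s,t})$ tends to $0$. If $\phi=o(\psi)$, then
\[
v_\phi(\bW,\bB)\le C\big(v_\psi(\bW)+v_\psi(\bB)\big)\sup_{0<x\le\eta_n}\frac{\phi(x)}{\psi(x)}\to0\quad\text{in probability.}
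\]

For the last assertion we use Taylor's theorem \cite{Ta}. For a real Brownian motion, the supremum of $\sum_i\psi(|B_{t_{i+1}}-B_{t_i}|)$ over partitions of mesh at most $\delta$ tends almost surely to a positive constant as $\delta\to0$. For the Lipschitz path $W^{(n)}$ the same supremum tends to $0$. Projecting to one coordinate, we get $v_\psi(\bW,\bB)\ge c>0$ almost surely, for every $n$ and every coupling. \qed

\section{Rates of convergence}

We return to steps in $\R^d$. Fix $N$ and $\alpha$, and put $H=n^{1/2-\alpha}$. Let $Z$ denote a standard Brownian motion on the time scale of $X$, and let $\bX,\bZ$ be the lifts of $X,Z$. Write $D^k_{s,t}=\pi_k(\bX_{s,t}-\bZ_{s,t})$. With $B_t=n^{-1/2}Z_{nt}$, scaling gives
\begin{equation}\label{scale}
\varrho_\alpha(\bW,\bB)=\max_{k\le N}\ \sup_{0\le s<t\le n}\frac{|D^k_{s,t}|}{H^k(t-s)^{k\alpha}}.
\end{equation}
Put $\Delta_m=\max_{k\le m}|X_k-Z_k|$, the maximum being over integers. Constants may depend on $N$, $\alpha$, the law of $\xi$ and the number $\gamma$ below, but not on $n$ or $x$.

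\begin{proposition}\label{P1}
Fix $\gamma<1/2-\alpha$, and let $n\ge3$ and $\log n\le x\le n^\gamma$. Suppose that some coupling of $X$ and $Z$ satisfies $\Pb(\Delta_{2n}>x)\le\eta$. Then there is a coupling with
\[
\Pb\big(\varrho_\alpha(\bW,\bB)>Cx/H\big)\le\eta+C/n .
\]
If $\xi$ is bounded and $x=O(\log n)$, then $x/H$ may be replaced by $(\log n)^{1-\alpha}/H$.
\end{proposition}

The difficulty is that the given coupling need not be adapted, so the difference of the L\'evy areas has no martingale structure. We create the missing cancellation by exchanging adjacent blocks at random. Such exchanges were used by Diaconis and Hough \cite{DH} to prove local limit theorems on unipotent groups.

\begin{proof}
Choose $L$ with $n\le2^L<2n$. \emph{Dyadic intervals} are the intervals $[i2^j,(i+1)2^j]\subset[0,2^L]$ with integers $i,j\ge0$, and those of length one are the cells. We write $I^-,I^+$ for the halves of $I$, $X_I$ and $D^k_I$ for the increments and differences over $I$, and $i\in I$ for $[i-1,i]\subset I$. The notation $F\lesssim F'$ means $F\le CL^CF'$. With $[u,v]=u\otimes v-v\otimes u$, put
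\[
c_I=[X_{I^-},X_{I^+}]-[Z_{I^-},Z_{I^+}]\quad(|I|\ge2),\qquad c_I=0\quad(|I|=1).
\]

\step{1}{Rearrangement} Label the dyadic intervals by the words in $\{-1,1\}$ of length at most $L$, so that the halves of $u$ are its two extensions by one letter. Take independent fair signs $\epsilon_u$, independent of $(X,Z)$, and define
\[
\sigma(u_1,\dots,u_j)=(\epsilon_\emptyset u_1,\ \epsilon_{u_1}u_2,\ \dots,\ \epsilon_{u_1\dots u_{j-1}}u_j).
\]
This permutes the dyadic intervals and preserves lengths and inclusions. Move the increments of $X$ and of $Z$ inside each cell $I$ to the cell $\sigma I$, and call the resulting paths $X',Z'$. Given the signs, we have applied a fixed permutation to i.i.d.\ pieces of each path. So $X'$ has the law of $X$, and $Z'$ is a Brownian motion. For every dyadic $I$,
\[
X'_{\sigma I}=X_I,\qquad Z'_{\sigma I}=Z_I,\qquad c'_{\sigma I}=\epsilon_Ic_I .
\]
Condition on $(X,Z)$ and apply Hoeffding's inequality to each coordinate of $\sum_{I\subset J}\epsilon_Ic_I$, for each of the fewer than $4n$ dyadic intervals $J$. From now on we use only the new pair, and drop the primes. Outside an event of probability $\eta+C/n$, it satisfies
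\begin{equation}\label{signs}
|X_J-Z_J|\le2x,\qquad\Big|\sum_{I\subset J}c_I\Big|\le C\sqrt L\Big(\sum_{I\subset J}|c_I|^2\Big)^{1/2}
\end{equation}
for all dyadic $J$.

\step{2}{Bounds on each path separately} Let $w(I)=\sum_{i\in I}(1+|\xi_i|^2)$, and let $\mathcal A_i$ be the L\'evy area of $Z$ over the $i$th cell. Outside a further event of probability $C/n$, for all dyadic $I$ and all $s,t\in[0,2^L]$ with $0<t-s\le1$,
\begin{gather}
\|\bZ_I\|\le C\sqrt{L|I|},\qquad\|\bZ_{s,t}\|\le C\sqrt L\,(t-s)^\alpha,\qquad\Big|\sum_{i\in I}\mathcal A_i\Big|\le CL\sqrt{|I|},\label{Zb}\\
\|\bX_I\|\le C\sqrt{Lw(I)},\qquad\max_{i\le2^L}|\xi_i|\le C_1x,\qquad w(I)\le C(|I|+Lx^2).\label{Xb}
\end{gather}
The first two bounds in \eqref{Zb} follow by scaling and a union bound, because the $\alpha$-H\"older norm of $\bB$ has Gaussian tails \cite[Ch.~13]{FV}. The third is Bernstein's inequality, since the $\mathcal A_i$ are i.i.d., centered and exponentially integrable.

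The first bound in \eqref{Xb} is Lemma \ref{L1} with $K=L$, followed by the Cauchy--Schwarz inequality for $T_{|I|,2L}$. The second follows from \eqref{signs} and \eqref{Zb}. For the third, let $\zeta_i=\min\{1,|\xi_i|^2/(C_1x)^2\}$. Then $\E e^{\zeta_i}\le1+2\E\zeta_i$, so $\sum_{i\in I}\zeta_i\le2|I|\E\zeta_1+2L$ except with probability $e^{-2L}$. Now multiply by $(C_1x)^2$ and use the second bound.

The rest of the proof is deterministic and assumes \eqref{signs}--\eqref{Xb}.

\step{3}{Dyadic intervals} We claim that, for dyadic $J$ and $1\le k\le N$,
\begin{equation}\label{dyadic}
|D^k_J|\lesssim x\,w(J)^{(k-1)/2}.
\end{equation}
We use that $|\pi_k\bX_I|+|\pi_k\bZ_I|\lesssim w(I)^{k/2}$ and that, since $w$ is additive,
\begin{equation}\label{add}
\sum_{I\subset J}w(I)^r\le(L+1)\,w(J)^r\quad\text{for }r\ge1 .
\end{equation}
The case $k=1$ is in \eqref{signs}. For $k=2$, repeated use of Chen's identity gives
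\[
D^2_J=\tfrac12\big(X_J^{\otimes2}-Z_J^{\otimes2}\big)+\tfrac12\sum_{I\subset J}c_I-\sum_{i\in J}\mathcal A_i .
\]
The first and last terms are $\lesssim xw(J)^{1/2}$. So is the middle one, by \eqref{signs} and \eqref{add}, because $|c_I|\lesssim xw(I)^{1/2}$.

Let $k\ge3$ and argue by induction. For a cell $I=[i-1,i]$ we have
\[
|D^k_I|\le|\xi_i|^k+|\pi_k\bZ_I|\lesssim xw(I)^{(k-1)/2}.
\]
For $|I|\ge2$, Chen's identity gives
\[
D^k_I-D^k_{I^-}-D^k_{I^+}=\sum_{l=1}^{k-1}\big(D^l_{I^-}\otimes\pi_{k-l}\bX_{I^+}+\pi_l\bZ_{I^-}\otimes D^{k-l}_{I^+}\big),
\]
whose norm is $\lesssim xw(I)^{(k-1)/2}$ by the induction hypothesis. Sum over all dyadic $I\subset J$ and apply \eqref{add} with $r=(k-1)/2\ge1$. This proves \eqref{dyadic}.

\step{4}{Arbitrary intervals} Let $[s,t]\subset[0,n]$ have length $h$. If $h\le1$, then
\begin{equation}\label{short}
\|\bX_{s,t}\|+\|\bZ_{s,t}\|\le Cxh^\alpha .
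\end{equation}
If $h>1$, split $[s,t]$ into at most two subintervals of cells and at most two dyadic intervals of each length $2^j\le h$. Put $R=\sqrt h+x$. By \eqref{Zb}--\eqref{dyadic} and \eqref{short}, each piece $P$ satisfies
\[
\|\bX_P\|+\|\bZ_P\|\lesssim R,\qquad|D^k_P|\lesssim xR^{k-1}.
\]
There are $O(L)$ pieces, so all partial products have norm $\lesssim R$. Telescoping the difference of the two products gives $|D^k_{s,t}|\lesssim xR^{k-1}$.

Let $k\ge2$ and $\beta=\min\{\alpha,1/2-\alpha-\gamma\}>0$. For $1<h\le n$ we have
\[
\frac R{Hh^\alpha}\le(h/n)^{1/2-\alpha}+\frac xH\le2,
\]
and therefore
\[
\frac{|D^k_{s,t}|}{H^kh^{k\alpha}}\lesssim\frac xH\,h^{-\alpha}\Big((h/n)^{1/2-\alpha}+\frac xH\Big)\le2\,\frac xH\,n^{-\beta}.
\]
For $h\le1$, \eqref{short} bounds the left side by $C(x/H)^k\le C(x/H)n^{-\beta}$. So the levels $k\ge2$ contribute $O(x/H)$ to \eqref{scale}, and $O(1/H)$ if $x=O(\log n)$.

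It remains to treat $k=1$. Suppose that $y\ge\sqrt L$, that $|\xi_i|\le y$ for all $i$, and that $|D^1_I|\le y|I|^\alpha$ for all dyadic $I$. The same splitting and a geometric series then give $|D^1_{s,t}|\le Cyh^\alpha$ for all $s<t$. We can always take $y=Cx$. If $\xi$ is bounded, then $w(I)\le C|I|$. If also $x=O(\log n)$, then \eqref{signs}--\eqref{Xb} give
\[
|D^1_I|\le C\min\{L,\sqrt{L|I|}\}\le CL^{1-\alpha}|I|^\alpha,
\]
and we can take $y=CL^{1-\alpha}$.
\end{proof}

We need two known strong approximations in $\R^d$. In both, the Gaussian partial sums are completed to a Brownian motion by independent bridges.
\begin{itemize}
\item (Zaitsev \cite{Za}.) If $\xi$ has mean zero, identity covariance and a finite exponential moment, then for each $m\ge2$ there is a coupling with $\Pb(\Delta_m>C\log m)\le1/m$.
\item (G\"otze and Zaitsev \cite{GZ1}; see also \cite[Thm 2]{GZ2}.) Let $r\ge2$, and let $\xi'$ be centered, with covariance $\Sigma$ whose extreme eigenvalues are $\sigma_1^2\ge\sigma_d^2>0$. For each $m$, the partial sums $X'_k$ of independent copies of $\xi'$ can be coupled with $Z$ so that
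\[
\E\max_{k\le m}|X'_k-\Sigma^{1/2}Z_k|^r\le C(r,d)\,(\sigma_1/\sigma_d)^r\,m\,\E|\xi'|^r .
\]
\end{itemize}
The second statement implies the following. If $\Pb(|\xi|>t)=O(t^{-q})$ with $q>2$, then for large $n$ and $x\ge n^{1/q}$ there is a coupling with
\begin{equation}\label{weak}
\Pb(\Delta_{2n}>Cx)\le Cnx^{-q}+1/n .
\end{equation}
To see this, take $\xi'=\xi1_{\{|\xi|\le x\}}-\mu$ with $\mu=\E[\xi;|\xi|\le x]$. Then
\[
|\mu|\le Cx^{1-q},\qquad|\Sigma-\mathrm{Id}|\le Cx^{2-q},\qquad\E|\xi'|^{q+1}\le Cx .
\]
With $r=q+1$ we get $\max_{k\le2n}|X'_k-\Sigma^{1/2}Z_k|\le x$ outside an event of probability $Cnx^{-q}$. Recover each $\xi_i$ from $\xi'_i$ by independent sampling from the conditional law. Outside another event of probability $Cnx^{-q}$ no step is truncated, and then $|X_k-X'_k|\le2n|\mu|\le Cx$. Finally, outside an event of probability $1/n$,
\[
\max_{k\le2n}|(\Sigma^{1/2}-\mathrm{Id})Z_k|\le Cx^{2-q}\sqrt{n\log n}\le Cx^{2-q/2}\sqrt{\log n}\le Cx .
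\]

\begin{proof}[Proof of Theorem \ref{T4}]
The upper bounds in (a) and (b) follow from Zaitsev's theorem and Proposition \ref{P1} with $x=C\log n$. For (c), take $x=(nH)^{1/(q+1)}$, so that $nx^{-q}=x/H=n^{-\kappa}$. Since $0<\kappa<1/2$, \eqref{weak} and Proposition \ref{P1} apply and give $\Pi_n=O(n^{-\kappa})$.

The lower bounds come from the first level. If $\Pi_n<\eps\le1/2$, then in some coupling, with probability at least $1-\eps$,
\begin{equation}\label{low}
|D^1_{s,t}|\le\eps H(t-s)^\alpha\quad\text{for all }0\le s<t\le n .
\end{equation}
Suppose that $|\xi|\le b$. As in the Erd\H{o}s--R\'enyi law, we look at blocks of length $m=[(b+1)^{-2}\log n]$. With probability tending to one, one of the $[n/m]$ successive blocks $I$ has $|Z_I|\ge\sqrt{m\log n}\ge(b+1)m$, whereas $|X_I|\le bm$. So \eqref{low} forces $\eps H\ge m^{1-\alpha}$ for large $n$. This proves (a).

For (b) and (c), note that $\max_{i\le n}|Z_i-Z_{i-1}|\le C\sqrt{\log n}$ with probability at least $1-1/n$. Hence \eqref{low} implies
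\[
\Pb\Big(\max_{i\le n}|\xi_i|>\eps H+C\sqrt{\log n}\Big)\le\eps+1/n .
\]
Let $\delta>0$ be small. In case (b), with $\eps=\delta(\log n)/H$, the left side tends to one. In case (c), with $\eps=\delta n^{-\kappa}$, it is at least $c\delta^{-q}n^{-\kappa}$ for large $n$. In both cases the inequality fails for large $n$, so $\Pi_n\ge\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Take $N=[1/\alpha]$. The solution map of the rough differential equation is Lipschitz on bounded sets, from $\varrho_\alpha$ to the $\alpha$-H\"older norm \cite[Thm 10.26]{FV}. It sends $\bW$ to $Y^n$ and $\bB$ to $Y$ \cite[Ch.~17]{FV}. So (a) follows from Theorem \ref{T1}.

For (b), choose $\alpha>0$ with $2\alpha<\eps$ and $2\alpha<1/2-1/q$, and let $x=n^{1/q+\alpha}$. By \eqref{weak} and Proposition \ref{P1}, there are couplings in which $\varrho_\alpha(\bW,\bB)\le Cn^{1/q+2\alpha-1/2}$ with probability tending to one. Since $\bB$ has finite $\alpha$-H\"older norm almost surely, the Lipschitz estimate gives the claim.
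\end{proof}

\end{document}
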